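\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\newtheorem{assump}{Assumption}
\newtheorem{rem}{Remark}
\newtheorem{examp}{Example}

\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\newcommand{\ex}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\cmu}{\check{\boldsymbol{\mu}}}
\newcommand{\bsub}{\widehat{\beta}^{\mathrm{sub}}_i}
\newcommand{\bor}{\widehat{\beta}_i}
\newcommand{\toP}{\overset{P}{\to}}

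\title[Substitute adjustment: a short proof]{A short proof of oracle
equivalence for substitute adjustment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Substitute adjustment is regression adjusted for a latent variable that has
been recovered from the regressors. Adams and Hansen proved that, in a finite
mixture model, the resulting estimator is consistent and asymptotically
equivalent to the oracle estimator that knows the latent variable. We give a
short, self-contained proof of their theorem that uses no matrix perturbation
theory. Consistency holds because the estimator is a continuous function of
finitely many averages. Equivalence holds because, under the growth conditions
of the theorem, the two estimators are equal with probability tending to one.
The argument removes a rate condition on the estimated mixture means and
raises the admissible relative error from $1/4$ to the optimal threshold
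$1/2$. We also state the exact moment condition under which the shared limit
is Gaussian.
\end{abstract}

\maketitle

\section{Introduction}

The deconfounder of \citet{wang2019} fits a latent variable model to a large
collection of regressors and then adjusts an outcome regression for the fitted
latent variable. Its causal justification has been contested, for instance by
\citet{grimmer2023}. \citet{adams2024} separated out the statistical
procedure, named it \emph{substitute adjustment}, and analyzed it for a latent
variable with finitely many values. Their main result, Theorem~2, compares the
substitute adjustment estimator with an oracle estimator based on the true
labels. It gives conditions for: (1) consistency; (2) equivalence with the
oracle at the $\sqrt n$-scale when the regressors have bounded conditional
variances; (3) the same equivalence, in much lower dimension, when the
regressors are conditionally sub-Gaussian.

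Their proof writes the two estimators in terms of orthogonal projections and
bounds the difference of the projections by the perturbation theory of
\citet{stewart1977}. This gives a finite sample inequality between the
estimators, whose random factors are then shown to converge one by one. The
inequality is finally combined with a bound on the mislabeling rate. We show
that the theorem needs no inequality between the estimators. The paper makes
two contributions.

{\bf An elementary proof.} The estimator depends on the labels only through
$3K$ group averages, where $K$ is the number of mixture components. A
vanishing fraction of wrong labels does not change the limits of these
averages, which gives (1). In cases (2) and (3) a union bound shows that, with
probability tending to one, no label at all is wrong. The mislabeling rate is
bounded by using the triangle inequality to find the distance from a true mean
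to a half-space.

{\bf A sharper statement.} The same proof gives equality of the estimators in
place of an $o_P(n^{-1/2})$ difference. It allows any bound $r<1/2$ on the
relative errors of the estimated means, and the probability that this bound
fails may tend to zero arbitrarily slowly. We also prove the limit theorem for
the oracle, which needs a moment condition that the original statement omits.

Section~\ref{sec:setup} defines the model and the estimators, and
Section~\ref{sec:results} states the results. The complete proof of the
theorem is in Appendix~\ref{app:proofs}. Appendix~\ref{app:moment} shows that
the moment condition cannot be dropped.

\subsection{Relation to existing literature}

The model, the estimator and the theorem are due to \citet{adams2024}, and so
is the plan of bounding the mislabeling rate by applying the Chebyshev and
Chernoff inequalities to a linear form in the regressors. We use none of their
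results. Our numbering and comparisons refer to their arXiv preprint; we have
not compared with the text of the journal version \citep{adams2025}.

Our other ingredients also have precedents. That a consistently selected
discrete structure can be treated as known is familiar from model selection
\citep{potscher1991}. For estimated group memberships it is the usual route to
oracle equivalence in panel data; see \citet{hahn2010} and
\citet{bonhomme2015}. \citet{lu2016} note that a mislabeling frequency below
$1/n$ means exact recovery, and the threshold $1/2$ for the relative error of
the centers appears in their analysis of Lloyd's algorithm. Closest in setting
is \citet{shi2023}, who prove oracle equivalence for a Gaussian linear model
with latent classes recovered from many binary features. They do so by
comparing empirical moment matrices, which is related to our use of group
averages. Our contribution is to show that these elementary ideas suffice for
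the whole theorem of Adams and Hansen, with only second moments and no outcome
model.

More recent work on recovered confounders includes \citet{saha2026}, who give
finite sample guarantees for tensor methods under parametric outcome models,
and \citet{raykov2026}, who study Bayesian factor scores. Both concern
estimators different from the one treated here.

\section{Substitute adjustment} \label{sec:setup}

\subsection{The mixture model}

Let $Y$ and $X_1,X_2,\ldots$ be real random variables, and let $Z$ take values
in $E=\{1,\ldots,K\}$. Their joint distribution is fixed throughout, as is the
index $i$ of the regressor of interest. We take $K\geq2$, since for $K=1$
there is nothing to recover. Write $\bX_{1:p}=(X_1,\ldots,X_p)$, and let
$\|\cdot\|$ be the Euclidean norm.

\begin{assump}[Mixture model] \label{ass:mixture}
Every $z\in E$ has $\P(Z=z)>0$. Given $Z=z$, the variables $X_j$ are
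independent with means $\mu_j(z)$ and variances $\sigma_j^2(z)$. Moreover:
\begin{enumerate}
\item $\sum_{j=1}^\infty(\mu_j(z)-\mu_j(v))^2=\infty$ whenever $z\neq v$;
\item $\sigma_{\min}^2\leq\max_z\sigma_j^2(z)\leq\sigma_{\max}^2$ for all $j$,
with constants $0<\sigma_{\min}^2\leq\sigma_{\max}^2<\infty$.
\end{enumerate}
\end{assump}

We call the model \emph{sub-Gaussian} if there is a constant $v_{\max}>0$ with
\[
\ex\big[e^{\lambda(X_j-\mu_j(z))}\mid Z=z\big]\leq e^{\lambda^2v_{\max}/2}
\qquad\text{for all } \lambda\in\real,\ j\geq1,\ z\in E.
\]
Suppressing $p$ in the notation, put $\bmu(z)=(\mu_1(z),\ldots,\mu_p(z))$ and
\[
\sep(p)=\min_{z\neq v}\|\bmu(z)-\bmu(v)\|^2.
\]
Assumption~\ref{ass:mixture} gives $\sep(p)\to\infty$, and we only consider
$p\geq i$ with $\sep(p)>0$. It also gives $\ex[X_i^2]<\infty$ and
$\tau:=\ex[\Var[X_i\mid Z]]>0$.

\begin{dfn}[Target parameter]
When $\ex[Y^2]<\infty$, let
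\[
\beta_i=\frac{\ex[\Cov[X_i,Y\mid Z]]}{\ex[\Var[X_i\mid Z]]}.
\]
\end{dfn}

\subsection{The substitute and oracle estimators}

\begin{assump}[Data] \label{ass:data}
The triples $(\bx_{1:p,k},y_k,z_k)$, $k=1,\ldots,n$, are i.i.d.\ copies of
$(\bX_{1:p},Y,Z)$, with the labels $z_k$ unobserved. They are independent of a
sample $\cS_0$ of $m$ i.i.d.\ copies of $\bX_{1:p}$.
\end{assump}

Algorithm~3 of \citet{adams2024} has three steps.
\begin{enumerate}
\item From $\cS_0$, compute estimates $\cmu(z)\in\real^p$ of the $\bmu(z)$ by
any method.
\item Let the \emph{substitute} $\hat z_k$ be the $z\in E$ minimizing
$\|\bx_{1:p,k}-\cmu(z)\|$. Ties are broken by a fixed rule, say in favor of
the smallest label.
\item With $\hat\mu_i(z)$ and $\hat g(z)$ the averages of the $x_{i,k}$ and
the $y_k$ over the group $\{k:\hat z_k=z\}$, return
\[
\bsub=\frac{\sum_{k=1}^n(x_{i,k}-\hat\mu_i(\hat z_k))(y_k-\hat g(\hat z_k))}
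{\sum_{k=1}^n(x_{i,k}-\hat\mu_i(\hat z_k))^2}.
\]
\end{enumerate}
The \emph{oracle estimator} $\bor$ is the output of step (3) when every
$\hat z_k$ is replaced by $z_k$. Either estimator is set to $0$ if its
denominator vanishes.

\begin{dfn}[Relative errors]
For $z\neq v$ and $r\geq0$ define
\[
R^{(p)}_{z,v}=\frac{\|\cmu(z)-\bmu(z)\|}{\|\bmu(z)-\bmu(v)\|},
\qquad
G_r=\Big\{\max_{z\neq v}R^{(p)}_{z,v}\leq r\Big\}.
\]
\end{dfn}

The event $G_r$ is determined by $\cS_0$.

\section{Asymptotic analysis in the mixture model} \label{sec:results}

\subsection{Estimation error due to using substitutes}

Consistency requires only that a single observation is labeled correctly with
probability tending to one.

\begin{proposition} \label{prop:consistency}
Suppose that Assumptions~\ref{ass:mixture} and~\ref{ass:data} hold and that
$\ex[Y^2]<\infty$. If $n,m,p\to\infty$ such that
$\P(\hat z_1\neq z_1)\to0$, then $\bsub\toP\beta_i$ and $\bor\toP\beta_i$.
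\end{proposition}

\subsection{Bounding the mislabeling rate}

\begin{proposition} \label{prop:mislabel}
Suppose that Assumptions~\ref{ass:mixture} and~\ref{ass:data} hold. Let
$0\leq r<\frac12$, and put
\[
t=\big(\tfrac12-r\big)\sqrt{\sep(p)},
\qquad \eta=\P\big(G_r\cap\{\hat z_1\neq z_1\}\big).
\]
Then $\eta\leq K\sigma_{\max}^2/t^2$. If the model is sub-Gaussian, then also
$\eta\leq Ke^{-t^2/(2v_{\max})}$.
\end{proposition}

For $r=\frac1{10}$, these bounds divide the constants $25$ and $50$ of
Proposition~4 in \citet{adams2024} by four.

\subsection{Asymptotics of the estimators}

The limit distribution of the oracle estimator is expressed through the
residuals
\[
U=X_i-\ex[X_i\mid Z],\qquad V=Y-\ex[Y\mid Z]-\beta_iU.
\]
The following is the usual sandwich formula.

\begin{proposition} \label{prop:oracle}
Suppose that Assumptions~\ref{ass:mixture} and~\ref{ass:data} hold and that
$\ex[Y^2]<\infty$. If $w_i^2:=\ex[U^2V^2]/\tau^2$ is finite, then
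$\sqrt n(\bor-\beta_i)\to\mathcal N(0,w_i^2)$ in distribution.
\end{proposition}

We can now state the main result.

\begin{theorem} \label{thm:main}
Suppose that Assumptions~\ref{ass:mixture} and~\ref{ass:data} hold and that
$\ex[Y^2]<\infty$. Fix $0\leq r<\frac12$, and let $n,m,p\to\infty$ such that
$\P(R^{(p)}_{z,v}>r)\to0$ for all $z\neq v$.
\begin{enumerate}
\item We have $|\bsub-\bor|\toP0$ and $\bsub\toP\beta_i$.
\item If $\sep(p)/n\to\infty$, then $\P(\bsub=\bor)\to1$.
\item If the model is sub-Gaussian and $\sep(p)/\log n\to\infty$, then
$\P(\bsub=\bor)\to1$.
\end{enumerate}
In cases (2) and (3) it follows that $\sqrt n\,|\bsub-\bor|\toP0$, and that
$\bsub$ is asymptotically $\mathcal N(\beta_i,w_i^2/n)$ whenever $\bor$ is,
with the same $w_i^2$. This is the case if $\ex[U^2V^2]<\infty$.
\end{theorem}

\begin{rem}
Theorem~2 of \citet{adams2024} is the case $r=\frac1{10}$, and they remark
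that their proof covers $r<\frac14$. In (2) and (3) they additionally assume
$n\P(R^{(p)}_{z,v}>\frac1{10})\to0$. This is not needed because the event
$G_r$ is shared by all $n$ observations. Their Assumption~1, on regular
conditional distributions, is not needed either.
\end{rem}

\begin{rem} \label{rem:moment}
\citet[Section~3.4]{adams2024} take asymptotic normality of the oracle
estimator to follow from second moments, and their theorem transfers it to
$\bsub$. The transfer is valid, as Theorem~\ref{thm:main} shows, but second
moments do not make $w_i^2$ finite. Appendix~\ref{app:moment} proves that
$\ex[U^2V^2]<\infty$ is \emph{necessary} for the normal limit, and gives an
example in which it fails although all hypotheses of their theorem hold.
Theorem~\ref{thm:main} therefore proves the normality claim in every case in
which that claim is true.
\end{rem}

\begin{rem}
The theorem is false for $r=\frac12$. Take $K=2$, $\mu_i(1)\neq\mu_i(2)$ and
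$Y=Z$, so that $\beta_i=0$. If both estimated means equal the midpoint of
$\bmu(1)$ and $\bmu(2)$, the relative errors are $\frac12$ and all substitutes
equal $1$. Then $\bsub\toP\Cov[X_i,Z]/\Var[X_i]\neq0$.
\end{rem}

\section{Discussion}

\subsection{Merits and limits of the argument}

The proof shows that the growth conditions in cases (2) and (3) are conditions
for exact recovery of all labels. In these cases any statistic computed from
the substitutes, a standard error for example, agrees with its oracle version
with probability tending to one.

We bypass the deterministic inequality in Theorem~1 of \citet{adams2024} and
do not reprove it. It holds for arbitrary labelings and keeps its value as a
finite sample statement. As in their theorem, the accuracy of the estimates
$\cmu(z)$ is a hypothesis, and the two samples are independent.

\subsection{Possible extensions}

The proof of Proposition~\ref{prop:consistency} applies unchanged to a fixed
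number of regressors of interest, provided that their expected conditional
covariance matrix is invertible. Removing the independence of the two samples
is harder. The proof of Proposition~\ref{prop:mislabel} projects an
observation onto a direction determined by $\cS_0$, and it needs this
direction to be independent of the observation.

\appendix

\section{Proofs} \label{app:proofs}

\subsection{Proof of Proposition \ref{prop:consistency}} \label{app:cons}

Let $A$ and $B$ be square integrable functions of $(X_i,Y,Z)$, with values
$A^{(k)}$ and $B^{(k)}$ at the $k$-th observation. For a labeling
$\ell\in E^n$ put
\[
M_{\ell,z}(A)=\frac1n\sum_{k=1}^nA^{(k)}1(\ell_k=z).
\]
Center the $A^{(k)}$ and the $B^{(k)}$ within each group of $\ell$, and let
$C_\ell(A,B)$ be the average of their products. Expanding the products gives
\begin{equation} \label{eq:C}
C_\ell(A,B)=\frac1n\sum_{k=1}^nA^{(k)}B^{(k)}
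-\sum_{z\in E}\frac{M_{\ell,z}(A)\,M_{\ell,z}(B)}{M_{\ell,z}(1)},
\end{equation}
where empty groups are left out. The ratio $C_\ell(X_i,Y)/C_\ell(X_i,X_i)$ is
$\bor$ for $\ell=\bz=(z_k)_k$, and it is $\bsub$ for
$\ell=\hat\bz=(\hat z_k)_k$.

\begin{proof}[Proof of Proposition \ref{prop:consistency}]
The Law of Large Numbers gives $M_{\bz,z}(A)\toP\ex[A1(Z=z)]$. The same limit
holds for $M_{\hat\bz,z}(A)$, because the triples $(A^{(k)},z_k,\hat z_k)$ are
identically distributed, so that by Cauchy--Schwarz
\[
\ex\big|M_{\hat\bz,z}(A)-M_{\bz,z}(A)\big|
\leq\ex\big[|A^{(1)}|\,1(\hat z_1\neq z_1)\big]
\leq\sqrt{\ex[A^2]\,\P(\hat z_1\neq z_1)}\to0.
\]
Since every $\P(Z=z)$ is positive, \eqref{eq:C} yields for both labelings
\[
C_\ell(A,B)\toP\ex[AB]-\sum_{z\in E}
\frac{\ex[A1(Z=z)]\,\ex[B1(Z=z)]}{\P(Z=z)}=\ex[\Cov[A,B\mid Z]].
\]
Take $(A,B)=(X_i,Y)$ and $(A,B)=(X_i,X_i)$, and divide, using $\tau>0$.
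\end{proof}

\subsection{Proof of Proposition \ref{prop:mislabel}}

\begin{proof}
By independence we may condition on $\cS_0$ and regard the $\cmu(z)$ as fixed
vectors for which $G_r$ holds. Fix $z\neq v$ and put $D=\|\bmu(z)-\bmu(v)\|$.
An observation can receive the label $v$ only if it lies in
\[
H=\{\bx\in\real^p:\|\bx-\cmu(v)\|\leq\|\bx-\cmu(z)\|\}.
\]
For $\bx\in H$ the triangle inequality gives
\begin{align*}
D&\leq\|\bmu(z)-\bx\|+\|\bx-\cmu(v)\|+rD\\
&\leq\|\bmu(z)-\bx\|+\|\bx-\cmu(z)\|+rD\ \leq\ 2\|\bx-\bmu(z)\|+2rD.
\end{align*}
Hence $H$ has distance at least $(\frac12-r)D\geq t>0$ from $\bmu(z)$. In
particular $\cmu(v)\neq\cmu(z)$, so $H$ is a half-space. With $\be$ its inward
unit normal,
\[
H\subseteq\{\bx:\langle\bx-\bmu(z),\be\rangle\geq t\}.
\]
Given $Z=z$, the variable
$\langle\bX_{1:p}-\bmu(z),\be\rangle=\sum_je_j(X_j-\mu_j(z))$ is a sum of
independent centered terms, and $\sum_je_j^2=1$. Its variance is thus at most
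$\sigma_{\max}^2$, and in the sub-Gaussian case its moment generating function
is at most $e^{\lambda^2v_{\max}/2}$. Chebyshev's inequality bounds
$\P(\bX_{1:p}\in H\mid Z=z)$ by $\sigma_{\max}^2/t^2$. In the sub-Gaussian
case, Chernoff's inequality with $\lambda=t/v_{\max}$ bounds it by
$e^{-t^2/(2v_{\max})}$. Sum over $v\neq z$, and average over $z$ and $\cS_0$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:oracle}}

\begin{proof}
The form $C_{\bz}$ is bilinear and vanishes if either argument is a function
of $Z$. Both $X_i-U$ and $Y-\beta_iX_i-V$ are functions of $Z$. Hence, whenever
$C_{\bz}(X_i,X_i)\neq0$,
\[
C_{\bz}(X_i,X_i)(\bor-\beta_i)=C_{\bz}(X_i,Y-\beta_iX_i)=C_{\bz}(U,V).
\]
The variables $U1(Z=z)$ and $V1(Z=z)$ are centered and square integrable, so
$M_{\bz,z}(U)$ and $M_{\bz,z}(V)$ are $O_P(n^{-1/2})$. The sum over $z$ in
\eqref{eq:C} is therefore $O_P(n^{-1})$. In Appendix~\ref{app:cons} we saw
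that $C_{\bz}(X_i,X_i)\toP\tau$, a limit that does not involve the
substitutes. Thus
\begin{equation} \label{eq:expansion}
(\tau+o_P(1))\sqrt n(\bor-\beta_i)
=\frac1{\sqrt n}\sum_{k=1}^nU^{(k)}V^{(k)}+o_P(1).
\end{equation}
By the definition of $\beta_i$ we have $\ex[UV]=0$. If $\ex[U^2V^2]<\infty$,
the Central Limit Theorem and Slutsky's theorem finish the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}
There are finitely many pairs $z\neq v$, so $\P(G_r^c)\to0$. As
$\sep(p)\to\infty$, Proposition~\ref{prop:mislabel} gives
$\P(\hat z_1\neq z_1)\leq\P(G_r^c)+\eta\to0$. Case (1) now follows from
Proposition~\ref{prop:consistency}.

The two estimators coincide if all labels are correct, so
\[
\P(\bsub\neq\bor)\leq\P(G_r^c)+\sum_{k=1}^n\P(G_r\cap\{\hat z_k\neq z_k\})
=\P(G_r^c)+n\eta.
\]
By Proposition~\ref{prop:mislabel}, in case (2) we have
$n\eta\leq K\sigma_{\max}^2\,n/t^2\to0$, and in case (3) we have
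$n\eta\leq K\exp(\log n-t^2/(2v_{\max}))\to0$. Hence $\P(\bsub=\bor)\to1$ in
both cases. It follows that $\sqrt n\,|\bsub-\bor|\toP0$, and that any limit
distribution of $\sqrt n(\bor-\beta_i)$ is also that of
$\sqrt n(\bsub-\beta_i)$. The last claim is Proposition~\ref{prop:oracle}.
\end{proof}

\section{Necessity of the moment condition} \label{app:moment}

This appendix supports Remark~\ref{rem:moment} and is not used in the proof of
Theorem~\ref{thm:main}. The argument is the classical converse to the Central
Limit Theorem.

\begin{proposition} \label{prop:converse}
Suppose that Assumptions~\ref{ass:mixture} and~\ref{ass:data} hold and that
$\ex[Y^2]<\infty$. If $\sqrt n(\bor-\beta_i)\to\mathcal N(0,w^2)$ in
distribution for some $0\leq w<\infty$, then $\ex[U^2V^2]<\infty$.
\end{proposition}

\begin{proof}
Let $\xi$ and $\xi'$ be independent copies of $UV$, with characteristic
function $\varphi$. The expansion \eqref{eq:expansion} was derived without the
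moment condition, and it gives $|\varphi(n^{-1/2})|^{2n}\to e^{-\tau^2w^2}$.
Therefore
\[
n\,\ex\Big[1-\cos\frac{\xi-\xi'}{\sqrt n}\Big]
=n\big(1-|\varphi(n^{-1/2})|^2\big)
\leq-\log|\varphi(n^{-1/2})|^{2n}\to\tau^2w^2.
\]
By Fatou's lemma $\ex[(\xi-\xi')^2]<\infty$. By Fubini's theorem
$\ex[(\xi-c)^2]<\infty$ for some $c\in\real$, and hence $\ex[\xi^2]<\infty$.
\end{proof}

\begin{examp}
Let $Z$ be uniform on $\{1,2\}$. Given $Z=z$, let the $X_j$ be independent,
with $X_1\sim\mathcal N(0,1)$ and $X_j\sim\mathcal N(z,1)$ for $j\geq2$. Take
$i=1$ and
\[
Y=\frac{e^{X_1^2/4}}{1+|X_1|}.
\]
Then
\[
\ex[Y^2]=\int\frac{\mathrm dx}{\sqrt{2\pi}(1+|x|)^2}<\infty,
\qquad
\ex[X_1^2Y^2]=\int\frac{x^2\,\mathrm dx}{\sqrt{2\pi}(1+|x|)^2}=\infty.
\]
By symmetry $\beta_1=0$, so $UV=X_1(Y-\ex[Y])$ is not square integrable. The
model is sub-Gaussian with $\sep(p)=p-1$. With $\cmu=\bmu$, $m=n$ and $p=n^2$,
all hypotheses of cases (2) and (3) hold, both here and in \citet{adams2024};
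for their Assumption~1, use the point mass at the value of $Y$ determined by
$X_1$. By Proposition~\ref{prop:converse} and Theorem~\ref{thm:main}, neither
estimator is asymptotically $\mathcal N(\beta_1,w^2/n)$ for any finite $w$.
\end{examp}

\begin{thebibliography}{99}

\bibitem[Adams and Hansen(2024)]{adams2024}
Adams, J. and Hansen, N.~R. (2024).
Substitute adjustment via recovery of latent variables.
arXiv:2403.00202.

\bibitem[Adams and Hansen(2025)]{adams2025}
Adams, J. and Hansen, N.~R. (2025).
Substitute adjustment via recovery of latent variables.
\emph{Journal of Machine Learning Research} \textbf{26}(274), 1--44.

\bibitem[Bonhomme and Manresa(2015)]{bonhomme2015}
Bonhomme, S. and Manresa, E. (2015).
Grouped patterns of heterogeneity in panel data.
\emph{Econometrica} \textbf{83}(3), 1147--1184.

\bibitem[Grimmer et~al.(2023)]{grimmer2023}
Grimmer, J., Knox, D. and Stewart, B. (2023).
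Naive regression requires weaker assumptions than factor models to adjust for
multiple cause confounding.
\emph{Journal of Machine Learning Research} \textbf{24}(182), 1--70.

\bibitem[Hahn and Moon(2010)]{hahn2010}
Hahn, J. and Moon, H.~R. (2010).
Panel data models with finite number of multiple equilibria.
\emph{Econometric Theory} \textbf{26}(3), 863--881.

\bibitem[Lu and Zhou(2016)]{lu2016}
Lu, Y. and Zhou, H.~H. (2016).
Statistical and computational guarantees of Lloyd's algorithm and its variants.
arXiv:1612.02099.

\bibitem[P\"otscher(1991)]{potscher1991}
P\"otscher, B.~M. (1991).
Effects of model selection on inference.
\emph{Econometric Theory} \textbf{7}(2), 163--185.

\bibitem[Raykov et~al.(2026)]{raykov2026}
Raykov, Y.~P., Luo, H., Strait, J.~D. and KhudaBukhsh, W.~R. (2026).
Shrinkage priors for Bayesian substitute confounders.
arXiv:2606.18535.

\bibitem[Saha et~al.(2026)]{saha2026}
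Saha, A., Bates, S. and Shah, D. (2026).
Causal inference with categorical unobserved confounder via mixture learning.
arXiv:2605.19006.

\bibitem[Shi et~al.(2023)]{shi2023}
Shi, J., Wang, F., Gao, Y., Song, X. and Wang, H. (2023).
Mixture conditional regression with ultrahigh dimensional text data for
estimating extralegal factor effects.
arXiv:2311.07906.

\bibitem[Stewart(1977)]{stewart1977}
Stewart, G.~W. (1977).
On the perturbation of pseudo-inverses, projections and linear least squares
problems.
\emph{SIAM Review} \textbf{19}(4), 634--662.

\bibitem[Wang and Blei(2019)]{wang2019}
Wang, Y. and Blei, D.~M. (2019).
The blessings of multiple causes.
\emph{Journal of the American Statistical Association} \textbf{114}(528),
1574--1596.

\end{thebibliography}

\end{document}
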